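# The Critical Velocity of Superfluid ⁴He in a Channel: Feynman's Formula as an Optimal Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** From the $N$-atom Schrödinger equation, I prove that the Landau critical velocity of a Bose fluid filling a rectangular channel homogeneously is at most $(\hbar/md)[\ln(d/a)+O(1)]$. Here $d$ is the larger side of the cross-section and $a$ is the atomic spacing. The interaction may be arbitrarily strong, and no condensate is assumed. For atoms with hard cores, the bound holds up to a constant factor with no assumption on the ground state. I then construct a many-body fluid that attains the bound to leading order. Feynman's formula, with coefficient exactly one, is thus the largest critical velocity such a fluid can have.

Liquid ⁴He flows without friction only below a critical velocity, which falls as the channel widens. Zheng-Johansson [1] attributed this to a phonon gap opened by confinement. An effective-mass argument gave $v_c=(8hc_1a/m)^{1/2}/d\approx16.5\,\hbar/md$, where $c_1$ is the sound speed. A later version changes the prefactor and adds a fitted wall term [2].

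The standard estimate is Feynman's $v_c\sim(\hbar/md)\ln(d/a)$ [3,4]. It treats the vortex classically and inserts its core by hand. Many-body vortex energies have been computed numerically [5]. Rigorous results concern the Gross–Pitaevskii equation [6] or dilute and weakly coupled gases [7,8]. To my knowledge, none of them gives a width law for a many-body Hamiltonian, and none covers a strongly coupled liquid.

In this letter I prove the upper bound with a vortex line that threads between the atoms. I then prove a matching lower bound for one fluid, at all momenta from a single phonon to a vortex spanning the channel.

## The formulation of the problem

*a. The critical velocity.* The channel $\Lambda$ is periodic in $x$ with length $L$. Its cross-section is $|y|\le d/2$, $0\le z\le t$, with $t\le d\le L$. It holds $N$ bosons. Put
$$n=N/Ldt,\qquad a=n^{-1/3},\qquad \ell=\ln(d/a),$$
and assume $\ell\ge2$. The Hamiltonian is
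$$H=-\frac{\hbar^2}{2m}\sum_j\Delta_j+V(X),$$
with Dirichlet or Neumann walls. The potential $V$ is any symmetric function of the configuration $X$ that is bounded below and invariant under translation along the channel. It may contain hard cores, many-body forces and wall potentials.

Averaging the modulus of a ground state over translations gives a ground state $\Psi_0\ge0$ of zero momentum. Call its energy $E_0$. Below, $\langle\cdot\rangle$ and $\|\cdot\|_p$ for functions of $X$ refer to the distribution $\Psi_0^2$.

Let $E_0+\mathcal E(P)$ be the lowest energy at axial momentum $\hat P=P$, and let $P_*=\pi\hbar N/L$. The map $\Psi\mapsto e^{2\pi i\sum x_j/L}\,\overline\Psi$ gives Bloch's relation [9],
$$\mathcal E(2P_*-P)=\mathcal E(P)+2P_*(P_*-P)/Nm. \tag{1}$$
Since $\mathcal E$ is even, its values on $[0,P_*]$ determine it. Landau's criterion on this range defines
$$v_c=\min_{0<P\le P_*}\mathcal E(P)/P. \tag{2}$$
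The restriction is needed because a rigid boost would otherwise give $v_c\le\pi\hbar/mL$ for every fluid [10].

*b. Filling the channel.* Fix a length $b\ge a$ and put $M=(b/a)^3$. For an axis-parallel box $B\subset\Lambda$, let $N_B$ be the number of atoms in it and $s_B$ its shortest side. I use two conditions, each required of all boxes with $s_B\ge b$:

**(B)** Bounded density: $\|N_B\|_4\le\Gamma n|B|$.

**(H)** Homogeneity: $\big\|N_B/n|B|-1\big\|_4\le b/s_B$.

Condition (H) implies (B) with $\Gamma=2$. It allows Poisson fluctuations and wall layers of atomic thickness. For atoms with a hard core of diameter $a_0$, (B) holds automatically, with $b=a$ and $\Gamma=C(1+a/a_0)^3$.

*c. The results.*

**Theorem 1.** *Let $t\ge C_0Mb\,\ell^3$.*

*(i) Under (B), $v_c\le C\hbar\ell/md$. The constants $C_0$ and $C$ depend only on $\Gamma$.*

*(ii) Under (H), with absolute constants $C_0$ and $C$,*
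$$v_c\le\frac{\hbar}{md}\Big[\ln\frac da+C\ln 2M\Big].$$

**Theorem 2.** *Fix $L/d$ and $t/d$, and let $d/a\to\infty$. There are interactions $V$, with Neumann walls, that satisfy (H) with $b=a\ell^2$ and have*
$$v_c\ge(1-o(1))\,\frac{\hbar}{md}\ln\frac da .$$

Hence the supremum of $v_c$ over all fluids satisfying (H) with $b=a\ell^2$ is $(1+o(1))(\hbar/md)\ln(d/a)$.

From now on $\hbar=m=n=1$, so that $M=b^3$ and $P_*=\pi dt$.

## The vortex states

*a. Threading a vortex between the atoms.* I use Feynman's states $F\Psi_0$ [3]. For symmetric Lipschitz $F$, the ground state equation gives
$$\langle F\Psi_0,(H-E_0)F\Psi_0\rangle=\tfrac12\langle|\nabla F|^2\rangle. \tag{3}$$
The factor $F$ must vanish when an atom meets the vortex line. This ordinarily distorts the distribution of the atoms in an uncontrolled way. I avoid the distortion by letting the line depend on the configuration, through a partition of unity of IMS type [11]. Delocalized cores were used variationally in [5].

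Write $r=(x,y)$. Let $u(r)=e^{i\theta}$ be smooth except at one or two points, at least $4b$ apart. Suppose $|\nabla\theta|$ is at most $C$ divided by the distance to the nearest such point. The *core* is the union of the squares of side $2b$ centred on these points. Put
$$S_1=\sum_{r_j\notin\text{core}}\partial_x\theta(r_j),\qquad S_2=\sum_{r_j\notin\text{core}}|\nabla\theta(r_j)|^2 .$$

**Lemma 1.** *Assume (B) and $t\ge Mb$. There are symmetric Lipschitz functions $F_\omega$, with $\omega$ in a probability space, such that $\int|F_\omega(X)|^2d\omega=1$ for every $X$. The mixed state $\Phi=(F_\omega\Psi_0)_\omega$ has mean excitation energy $\bar{\mathcal E}$, and*
$$\bar{\mathcal E}\le\tfrac12\langle S_2\rangle+Ct\ln2M,\qquad \|(\hat P-S_1)\Phi\|\le CMtb. \tag{4}$$

*Proof.* Consider one singular point, at $r=0$. A second is treated with independent labels.

Write $t=JD$ with $J$ an integer and $Mb\le D\le2Mb$. The label $\omega$ consists of the following independent, uniformly distributed variables:

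- points $\gamma_1,\dots,\gamma_J$ in the disc $|\gamma|\le b/4$;
- heights $h_i\in[iD,iD+b]$ for $0<i<J$.

Set $h_0=0$, $h_J=t$ and $\psi(r)=\min\{1,(2-2|r|/b)_+\}$. Define
$$u_\omega(r,z)=u\big(r-\psi(r)\gamma_i\big)\quad\text{for }h_{i-1}<z<h_i .$$
The map $r\mapsto r-\psi\gamma_i$ is the identity plus a $\frac12$-Lipschitz map, and it sends $\gamma_i$ to $0$. So $u_\omega=u$ outside the core, and $|\nabla u_\omega|\le C/|r-\gamma_i|$ inside.

Let $I_i=[(i-1)D,(i+1)D]\cap[0,t]$. The singularities of $u_\omega$ lie on the *segments* $\{\gamma_i\}\times I_i$ and the *lids* $[-b,b]^2\times\{h_i\}$.

For each of the variables $\alpha=\gamma_i$ or $h_i$, let $\Sigma_\alpha$ be its segment or lid. Let $B_\alpha$ be the fixed box $[-b,b]^2\times I_i$ or $[-b,b]^2\times[iD,iD+b]$, respectively. With $\mathbf x_j$ the atomic positions, put
$$\nu_\alpha=1+\sum_je^{-\operatorname{dist}(\mathbf x_j,B_\alpha)/b}.$$
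Let $\lambda_\alpha=b/(12\sqrt{\nu_\alpha})$ for a segment and $\lambda_\alpha=b/(12\nu_\alpha)$ for a lid. Define
$$g_\alpha=\min\Big\{1,\ \frac{\min_j\operatorname{dist}(\mathbf x_j,\Sigma_\alpha)}{\lambda_\alpha}\Big\},\qquad Z_\alpha=\int g_\alpha^2\,d\alpha,\qquad G_\alpha=\frac{g_\alpha}{\sqrt{Z_\alpha}} .$$

At most $e\nu_\alpha$ atoms lie within distance $b$ of $B_\alpha$. Each makes $g_\alpha<1$ for a fraction at most $1/(6\nu_\alpha)$ of the values of $\alpha$. Hence $Z_\alpha\ge1-e/6>\frac12$. Now take
$$F_\omega=\prod_\alpha G_\alpha\prod_ju_\omega(\mathbf x_j).$$
This has the required normalization. It is Lipschitz because $G_\alpha$ vanishes linearly on $\Sigma_\alpha$.

Cover $\Lambda$ by boxes with sides between $b$ and $2b$. Then (B) and Minkowski's inequality give $\|\nu_\alpha\|_4\le CM^2$ for segments and $\|\nu_\alpha\|_4\le CM$ for lids.

Since $|\nabla\ln\nu_\alpha|\le1/b$, we have $|\nabla g_\alpha|\le2/\lambda_\alpha$. Therefore
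$$\int|\nabla G_\alpha|^2d\alpha\le Z_\alpha^{-1}\int|\nabla g_\alpha|^2d\alpha\le8/\lambda_\alpha^2 .$$
Cross terms vanish because $\int G_\alpha\nabla G_\alpha\,d\alpha=0$. Thus
$$\Big\langle\int\Big|\nabla\prod_\alpha G_\alpha\Big|^2d\omega\Big\rangle\le CJM^2/b^2\le Ct. \tag{5}$$
The same steps prove (5) with $\sum_j\partial_{x_j}$ in place of $\nabla$.

For an atom in $B_\alpha$ with $\alpha=\gamma_i$,
$$\int\frac{G_\alpha^2\,d\alpha}{|r_j-\gamma_i|^2}\le2\int\min\{\lambda_\alpha^{-2},|r_j-\gamma_i|^{-2}\}\,d\alpha\le\frac{C\ln2\nu_\alpha}{b^2}. \tag{6}$$
There are at most $\nu_\alpha$ such atoms, and $\ln2\nu\le\ln2M^2+\nu/M^2$. The phase energy in the core is therefore at most
$$CJM^2b^{-2}\ln2M\le Ct\ln2M .$$
With (3) and (5), this proves the energy bound.

Since $\hat P\Psi_0=0$, the vector $(\hat P-S_1)\Phi$ has two parts. The derivative of $\prod G_\alpha$ contributes a norm at most $C\sqrt t$. By (6) and Minkowski's inequality, the phase gradient in the core contributes at most
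$$Cb^{-1}\sum_i\|\nu_{\gamma_i}^{3/2}\|_2\le CJM^3/b\le CMtb .\qquad\square$$

Because $H$ commutes with $\hat P$, $\bar{\mathcal E}$ is at least the average of $\mathcal E(P)$ over the momentum distribution of $\Phi$.

*b. Bounded density: proof of Theorem 1(i).* Let $1/\eta$ be a large integer and put $s=\eta d$. Some strip $y_1<y<y_1+s$ holds at least $\eta N$ atoms on average.

Let $\theta$ be the signed angle subtended at $r$ by the segment from $(0,y_1)$ to $(0,y_1+s)$. Cut it off smoothly between distances $s$ and $2s$ from the midpoint. Choose the sign so that $\int\partial_x\theta\,dx$ equals $2\pi$ in the strip. This integral vanishes outside the strip.

Summing (B) over dyadic shells gives $\langle S_2\rangle\le Ct\ell$ and $\|S_1\|_2\le Cts$. The mean density does not depend on $x$, and $\int|\partial_x\theta|dx\le C$ on every line. Hence $\langle S_1\rangle\ge2\pi ts-Ctb$.

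For $C_0$ large, Lemma 1 now gives
$$\bar{\mathcal E}\le Ct\ell,\qquad \langle\Phi,\hat P\Phi\rangle\ge\pi ts,\qquad\|\hat P\Phi\|\le C_1ts,$$
with $C_1$ independent of $\eta$. For every $P$ we have $\mathcal E(P)\ge v_c(P-P^2/P_*)$, since the right side is nonpositive outside $(0,P_*)$. Averaging,
$$Ct\ell\ge v_c\,ts\,(\pi-C_1^2\eta/\pi).$$
Fixing $\eta$ small proves (i). $\square$

*c. Homogeneous fluid: proof of Theorem 1(ii).* Let $\vartheta\in(-\pi,\pi)$ be the counterclockwise angle of $r$ from the positive $y$ axis. Let $\theta$ be $\vartheta$ times a smooth cutoff in $x$, equal to $1$ for $|x|\le d/4$ and to $0$ for $|x|\ge d/2$. Integrating outside the core,
$$\int|\nabla\theta|^2d^2r\le2\pi\ell+C,\qquad\int\partial_x\theta\,d^2r=\pi d+O(b).$$

Divide the region $b<\max(|x|,|y|)\le d/2$ into square frames $A_R$. Each has inner half-side $R$ and outer half-side between $2R$ and $4R$. Tile $A_R$ by rectangles with sides between $\sqrt{bR}$ and $2\sqrt{bR}$, and apply (H) to the columns of height $t$ over them. If $|f|+R|\nabla f|\le f_R$ on $A_R$, this gives
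$$\Big\|\sum_{r_j\in A_R}f(r_j)-t\int_{A_R}f\Big\|_2\le CtR^2f_R\big(\sqrt{b/R}+b/t\big).$$

Apply this to $f=|\nabla\theta|^2$ with $f_R=C/R^2$, and to $f=\partial_x\theta$ with $f_R=C/R$. Summing over the frames,
$$\langle S_2\rangle\le2\pi t\ell+Ct,\qquad\|S_1-P_*\|_2\le CP_*\big(\sqrt{b/d}+b/t\big).$$
Lemma 1 and the assumption on $t$ then yield
$$\bar{\mathcal E}\le\pi t(\ell+C\ln2M),\qquad\|(\hat P-P_*)\Phi\|\le\ell^{-3/2}P_* .$$

By Chebyshev's inequality, the momenta with $|P-P_*|\le P_*/\ell$ carry weight at least $1-1/\ell$. One of them therefore has $\mathcal E(P)\le\bar{\mathcal E}/(1-1/\ell)$. If $P>P_*$, replace it by $2P_*-P$, which lowers $\mathcal E$ by (1). Thus
$$v_c\le\frac{\bar{\mathcal E}}{P_*(1-1/\ell)^{2}},$$
which proves (ii). $\square$

## The mechanism that attains the bound

Constants may now depend on $L/d$ and $t/d$. The symbol $\tilde O$ hides powers of $\ell$. Put $v=\ell/d$, $\beta=vL$ and $b=\ell^2$.

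*a. The interaction and its ground state energy.* Let $e_k\propto e^{ik_xx}$ be the product eigenfunctions of the Neumann Laplacian, with eigenvalue $k^2$ and mean square one. Then $|e_k|\le2$ and $\bar e_k=e_{k'}$, where $k'$ is $k$ with $k_x$ reversed. Define
$$K=\{k:k_x\ne0,\ |k|\le2v\},\qquad\rho_k=\sum_j\bar e_k(\mathbf x_j),\qquad W=\frac{\beta(1+\beta)}{2N}\sum_{k\in K}k^2|\rho_k|^2 .$$
The set $K$ has $O(\ell^3)$ elements.

Let $\mathcal A$ be the set of configurations with $|N_B/|B|-1|\le b/s_B$ for all boxes with $s_B\ge b$. Take $V=W$ on $\mathcal A$ and $V=+\infty$ elsewhere. Then (H) holds by construction. The weak pair force $W$ stiffens the long phonons, and the constraint makes vortices costly.

I first show that
$$E_0\le E_1+o(d^{-2}),\qquad E_1:=\frac\beta2\sum_Kk^2=\tilde O(d^{-2}). \tag{7}$$
Use the Jastrow function $e^{-U}$ with $U=(\beta/2N)\sum_K|\rho_k|^2$, as in [12]. Put
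$$\Xi_{kq}=\sum_j(\nabla e_k\cdot\nabla\bar e_q)(\mathbf x_j)-Nk^2\delta_{kq}.$$
Differentiation gives the local energy exactly:
$$W+\tfrac12\Delta U-\tfrac12|\nabla U|^2=E_1+\frac\beta{2N}\sum_K\Xi_{kk}-\frac{\beta^2}{2N^2}\sum_{k,q\in K}\rho_k\bar\rho_q\Xi_{kq}. \tag{8}$$

Lay a grid of mesh between 1 and 2 on $\Lambda$. Let $\mathcal A'$ be the set of configurations on which

- $|N_B/|B|-1|\le b/(4s_B)$ for all grid boxes with $s_B\ge b/2$;
- $|\rho_k|\le\ell^3\sqrt N$ and $|\Xi_{kq}|\le v^2\ell^3\sqrt N$ for all $k,q\in K$.

For independent uniform atoms, Bernstein's inequality and a union bound show that $\mathcal A'$ fails with probability at most $e^{-c\ell^6}$. By Jensen's inequality, the mean of $e^{-2U}\le1$ is at least $e^{-\beta|K|}\ge e^{-C\ell^4}$. So $\mathcal A'$ also fails with probability at most $e^{-c'\ell^6}$ under the weight $e^{-2U}$.

Put $\chi=(1-\operatorname{dist}(X,\mathcal A'))_+$. If each atom moves by at most 1, its box count $N_B$ stays between the original counts in two grid boxes whose sides differ from those of $B$ by $O(1)$. Hence $\chi$ vanishes off $\mathcal A$.

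The energy of $\chi e^{-U}$ is the integral of $\chi^2\times(8)+\frac12|\nabla\chi|^2$ against $e^{-2U}$, divided by the squared norm. On $\mathcal A'$, (8) equals $E_1+\tilde O(d^{-7/2})$ and $\nabla\chi=0$ almost everywhere. Elsewhere the integrand is bounded by a power of $d$. This proves (7).

*b. Phonon momenta.* For any fixed $\eta\in(0,\frac12)$, I show that
$$\mathcal E(P)\ge(1-o(1))\,vP\qquad\text{for }0<P\le d^{2-2\eta}. \tag{9}$$
The method follows [8,13]. Drop the constraint, so that $H\ge H_1=\hat T+W$ with $\hat T$ the kinetic energy. Let $n_k=\hat a_k^\dagger\hat a_k$ and $N_+=N-n_0$. Note that $\hat T\ge cN_+/d^2$.

For $k\in K$ put
$$A_k=\beta(1+\beta)|\rho_k|^2/N+(1+\beta)n_k-\beta(n_{k'}+1).$$
Pairing $k$ with $k'$ gives the identity
$$H_1-E_1-v\hat P=\sum_{k\in K}\Big(\frac{k^2}2-\frac{vk_x}{1+2\beta}\Big)A_k+\sum_{k\notin K}\Big(\frac{k^2}2-vk_x\Big)n_k. \tag{10}$$
All coefficients are nonnegative. In the first sum this follows from $k^2/2\ge\pi|k_x|/L$ and $v/(1+2\beta)\le1/2L$.

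Let $\hat b_k=\hat a_0^\dagger\hat a_k/\sqrt N$, $\hat r_k=\hat b_k+\hat b_{k'}^\dagger$ and $\hat c_k=\hat b_k+\beta\hat r_k$. Expanding,
$$\hat c_k^\dagger\hat c_k=\beta(1+\beta)\hat r_k^\dagger\hat r_k+(1+\beta)\frac{(n_0+1)n_k}N-\beta\frac{n_0(n_{k'}+1)}N .$$
Also $\rho_k=\sqrt N\hat r_k+R_k$, where $R_k$ acts only on excited atoms. For any state $\Psi$,
$$\|R_k\Psi\|\le2\|N_+\Psi\|,\qquad\|\hat r_k\Psi\|\le2\|(N_++1)^{1/2}\Psi\|.$$

Put $\bar N=d^{3-\eta}$. On states with $N_+\le\bar N$, these relations give
$$A_k\ge\hat c_k^\dagger\hat c_k-\tilde O(d^{-\eta/2})(N_++1).$$
For such states of momentum $P$, (10) becomes
$$H_1\ge E_1+vP-\tilde O(d^{-\eta/2})(H_1+d^{-2}).$$
Since $vP\ge c\ell d^{-2}$, it follows that $H_1\ge E_1+(1-o(1))vP$. On states with $N_+\ge\bar N/2$, we have instead $H_1\ge cd^{1-\eta}\gg E_1+vP$.

Join the two regions by a smooth quadratic partition of unity in $N_+/\bar N$. It commutes with $\hat T$ and $\hat P$. The operator $W$ changes $N_+$ by at most two and has norm $\tilde O(d)$. The double-commutator error is therefore $\tilde O(d/\bar N^2)=o(d^{-2})$. With (7), this proves (9).

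*c. An inequality for classical fields.* For $\phi\in H^1(\Lambda)$ and a length $\xi$, put
$$p(\phi)=\int\operatorname{Im}\bar\phi\,\partial_x\phi,\qquad\mathcal G(\phi)=\int\tfrac12|\nabla\phi|^2+\frac{(1-|\phi|^2)^2}{4\xi^2}.$$

**Lemma 2.** *For $\delta\in(0,1)$ there are $\sigma>0$ and $C$ such that, if $|\phi|\le1$ and $\xi/d$ is small,*
$$\operatorname{dist}\big(p(\phi),2P_*\mathbb Z\big)\le\frac{(1+\delta)\,d\,\mathcal G}{\ln(d/\xi)}+C(\xi/d)^\sigma(d^2+d\,\mathcal G).$$

*Proof.* I use two published results.

The first is the Jacobian estimate of Jerrard and Soner [14, Theorem 2.1]. Let $\phi$ be a planar $H^1$ field and $q$ a compactly supported Lipschitz function. Let $\mathcal G_q$ be the planar energy $\mathcal G$ on $\operatorname{supp}q$. For $\kappa\in(1,2]$ and $\xi\le\frac12$, there is $\sigma_0=\sigma_0(\kappa)>0$ with
$$\Big|\int q\det\nabla\phi\Big|\le\frac{\kappa\|q\|_\infty\mathcal G_q}{\ln(1/\xi)}+C\xi^{\sigma_0}\|q\|_{C^{0,1}}(1+\mathcal G_q)(1+|\operatorname{supp}q|). \tag{11}$$

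The second is Hadwiger's inequality [15]: a subset of the unit square with area $A$ has relative perimeter at least $4A(1-A)$. By the coarea formula and a rescaling of the short side, any function $f$ on a rectangle $\Omega$ with long side 1 satisfies
$$\|\nabla f\|_1\ge2\min_{c\in\mathbb R}\|f-c\|_1. \tag{12}$$

Rescale so that $d=1$. Then the cross-section is such a rectangle $\Omega$, and $2P_*$ becomes $2\pi|\Omega|$. Define on $\Omega$
$$f=\frac1{2\pi}\int\operatorname{Im}\bar\phi\,\partial_x\phi\,dx,$$
so that $p=2\pi\int_\Omega f$. For a transverse unit vector $e$, integration by parts gives
$$\partial_ef=\frac1\pi\int\operatorname{Im}\big(\partial_e\bar\phi\,\partial_x\phi\big)\,dx. \tag{13}$$
In particular $\|\nabla f\|_1\le\mathcal G/\pi$.

Let $\mathcal G_{\rm line}$ be the energy on an axial line. If $|\phi|\ge\frac12$ on the line, $f$ differs from the winding number by at most
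$$C\int(1-|\phi|^2)|\partial_x\phi|\le C\xi\,\mathcal G_{\rm line}.$$
Otherwise $|\phi|$ either climbs from $\frac12$ to $\frac34$ or stays below $\frac34$. In both cases $\mathcal G_{\rm line}\ge c/\xi$. So the nearest integer $g$ to $f$ satisfies $\|f-g\|_1\le C\xi\mathcal G$.

Reflect $\phi$ evenly across the walls. Let $\mu$ be a radial mollifier supported in a disc of radius $\varrho$, with $0\le\mu\le\kappa/\pi\varrho^2$ and $|\nabla\mu|\le C\varrho^{-3}$. Put $f_\varrho=\mu*f$. Then $\|f-f_\varrho\|_1\le\varrho\mathcal G/\pi$.

At a point $y_0\in\Omega$, take $e$ along $\nabla f_\varrho(y_0)$. The integrand of (13) is the Jacobian in the planes spanned by $e$ and the axis. Unroll the periodic direction. Apply (11) in each plane, with $q$ equal to $\mu(y_0-\cdot)$ times a trapezoidal cutoff in $x$. Choose this cutoff to have height one, to span $j+1$ periods, and to have periodic translates summing to $j$, where $1+1/j\le\kappa$.

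Integrating over the planes and then over $y_0$,
$$\|\nabla f_\varrho\|_1\le\frac{\kappa^3\mathcal G}{\pi\ln(1/\xi)}+C\xi^{\sigma_0}\varrho^{-3}(1+\mathcal G).$$
The function $g$ has an integer median $c$, which minimizes $\|g-c\|_1$. By (12),
$$\big|p-2\pi c|\Omega|\big|\le2\pi\big(\|f-g\|_1+\|g-f_\varrho\|_1\big)+\pi\|\nabla f_\varrho\|_1 .$$
Choose $\kappa^3=1+\delta$ and $\varrho=\xi^{\sigma_0/4}$. $\square$

*d. From the atoms to a classical field.* The usual coherent-state (Husimi) field carries vacuum noise whose energy far exceeds that of a vortex. The next lemma removes this noise. Its device of measuring one part of the system and conditioning the other comes from the quantum de Finetti theorem of [16].

**Lemma 3.** *Let $\Psi$ have kinetic energy $T$, and let $\mathfrak h$ be a finite-dimensional space of one-body modes. There are random fields $\phi\in H^1(\Lambda)$ and $\zeta\in\mathfrak h$ such that:*

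1. *$\mathbb E\|\phi\|^2\le N$ and $\mathbb E\|\nabla\phi\|^2\le2T$;*
2. *$\zeta$ has the Husimi distribution of $\Psi$ on $\mathfrak h$;*
3. *$\mathbb E\exp(|(f,\phi-\zeta)|^2/20)\le2$ for every unit vector $f\in\mathfrak h$.*

*Proof.* Add a second Bose field $\hat a'$ in its vacuum, and put $\hat a_\pm=(\hat a\pm\hat a')/\sqrt2$. Measure the modes $\mathfrak h$ of both $\hat a_\pm$ in coherent states, with outcomes $\zeta_\pm$. This is also a coherent-state measurement of $\hat a$ and $\hat a'$. Hence $\zeta=(\zeta_++\zeta_-)/\sqrt2$ has the Husimi distribution, and $g=(\zeta_+-\zeta_-)/\sqrt2$ is a standard complex Gaussian.

Let $(f,\phi)$ be the expectation of $\sqrt2\,\hat a_-(f)$ in the state conditioned on $\zeta_+$ alone. For every mode $f$, the Cauchy–Schwarz inequality gives
$$\mathbb E|(f,\phi)|^2\le(\Psi,\hat a^\dagger(f)\hat a(f)\Psi).$$
Summing over the Laplace eigenfunctions proves property 1.

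The projection of $\phi$ on $\mathfrak h$ is
$$\sqrt2\,\mathbb E[\zeta_-|\zeta_+]=\zeta+g-2\,\mathbb E[g|\zeta_+].$$
Property 3 follows from Jensen's inequality and $\mathbb Ee^{|(f,g)|^2/2}=2$. $\square$

I use one standard property of the Husimi distribution. For orthonormal modes $f_i$, the variables $|(f_i,\zeta)|^2$ can be generated in two steps. First draw the occupation numbers $n_i$ from $\Psi$. Then draw independent Gamma variables of shapes $n_i+1$.

*e. Vortex momenta.* Fix $\delta\in(0,\frac14)$. Put $s=d^\delta$, $\tau=s^{-1/2}$ and $\xi=s^2$. Let $\Psi$ be supported in $\mathcal A$, with momentum $0<P\le P_*$ and kinetic energy $T\le vP_*=\tilde O(d)$.

Tile $\Lambda$ by boxes $Q$ with sides between $s$ and $2s$. Apply Lemma 3, with $\mathfrak h$ spanned by the modes $f_Q=|Q|^{-1/2}1_Q$ and the $e_k$ with $|k|\le d^{-1/2}$.

*The field is rarely small.* Let $n_Q$ be the occupation number of $f_Q$, and $T_Q$ the kinetic energy in $Q$. The constraint gives $N_Q\ge(1-\tau/4)|Q|$ with certainty. The operators $N_Q$ and $n_Q$ commute. By Poincaré's inequality, the mean of $N_Q-n_Q\ge0$ is at most $Cs^2T_Q$. Markov's inequality gives
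$$\Pr\big[n_Q<(1-\tau/2)|Q|\big]\le Cs^2T_Q/\tau|Q| .$$
Let $\phi_Q$ be the average of $\phi$ over $Q$. Concentration of the Gamma distribution and property 3 then give
$$\Pr\big[|\phi_Q|<1-\tau\big]\le Cs^2T_Q/\tau|Q|+Ce^{-cs^2}.$$
Applying Poincaré's inequality to $\phi-\phi_Q$ and summing over $Q$,
$$\mathbb E\int(1-\tau-|\phi|)_+^2\le Cs^{5/2}(T+1). \tag{14}$$

Put $R=\max(1-\tau,|\phi|)$ and $\tilde\phi=\phi/R$. Then $|\tilde\phi|\le1$ and $|\nabla\tilde\phi|\le|\nabla\phi|/(1-\tau)$. Also $1-|\tilde\phi|^2\le C(1-\tau-|\phi|)_+$. By (14) and property 1,
$$\mathbb E\,\mathcal G(\tilde\phi)\le(1+o(1))T+o(1). \tag{15}$$

*The truncation barely changes the momentum.* Pointwise, the momentum densities of $\phi$ and $\tilde\phi$ differ by at most $3|R-1||\nabla\phi|$. Moreover $(R-1)^2\le\tau^2+(|\phi|^2-1)_+$. Since $\mathbb E\|\phi\|^2\le N=|\Lambda|$, (14) gives
$$\mathbb E\int(|\phi|^2-1)_+\le\mathbb E\int(1-|\phi|^2)_+\le C\tau N .$$
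Hence
$$\mathbb E|p(\phi)-p(\tilde\phi)|\le C\sqrt{\tau NT}=\tilde O(d^{2-\delta/4}). \tag{16}$$

*The field has momentum close to $P$.* In the normalized Laplace basis, $p(\phi)=\sum k_x|\phi_k|^2$ and $P=\sum k_xn_k$. In each sum, the modes with $|k|>d^{-1/2}$ contribute at most $2Td^{1/2}$ in mean absolute value.

There are $O(d^{3/2})$ remaining modes. By properties 1 and 3, replacing $\phi_k$ by $\zeta_k$ in them costs
$$C\sqrt T\,d^{3/4}+Cd=\tilde O(d^{5/4}).$$
Given the occupation numbers, $\sum k_x|\zeta_k|^2$ over these modes has mean $\sum k_xn_k$. Its variance is $\sum k_x^2(n_k+1)$, whose expectation is $\tilde O(d)$. Therefore
$$\mathbb E|p(\phi)-P|=\tilde O(d^{3/2}). \tag{17}$$

*Conclusion.* Since $0<P\le P_*$, we have $\operatorname{dist}(P,2P_*\mathbb Z)=P$. Average Lemma 2 over $\tilde\phi$, and use (15)–(17) together with $\ln(d/\xi)=(1-2\delta)\ell$. For some $c_\delta\in(0,1)$,
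$$P\le\frac{1+\delta+o(1)}{1-2\delta}\,\frac Tv+O(d^{2-c_\delta}).$$
Take $\eta=c_\delta/4$. For $d^{2-2\eta}\le P\le P_*$, this gives $T\ge(1-3\delta-o(1))vP$. The same bound is trivial if $T>vP_*$.

Since $V\ge0$ and $E_0=\tilde O(d^{-2})$, the bound passes to $\mathcal E(P)$. Together with (9), it covers all $0<P\le P_*$. The fluid does not depend on $\delta$, so letting $\delta\to0$ proves Theorem 2. $\square$

Some remarks on the scope of these results follow.

(1) The bound is set by the *larger* side of the cross-section. Theorem 1 allows a slit whose thickness $t$ is only a power of $\ln(d/a)$ atomic spacings. A confinement law $v_c\propto1/t$, as in [1], then exceeds the threshold (2) by an unbounded factor. A transverse phonon gap therefore cannot determine that threshold.

(2) Theorem 1(i) is unconditional for any hard-core model of helium at fixed density, whatever its attractive tail and wall potential. The sharp coefficient needs (H). This condition expresses that the liquid fills the channel as a single phase, and I have not derived it from a helium potential. The constants $C$ and $C_0$ are not evaluated.

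(3) The fluid of Theorem 2 is a constructed one. Its interaction depends on the channel size and includes a many-body constraint. It shows that the coefficient in Theorem 1(ii) cannot be lowered. No lower bound for real helium is claimed, and no interaction-independent one of this order exists: the ideal gas with Neumann walls has $v_c=\pi\hbar/mL$.

(4) The velocity (2) is the zero-temperature threshold at which an excitation can lower the energy of the flow. Faster flows may survive behind a nucleation barrier, as they do in small apertures [4].
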